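# The sharp density dependence in the Baron–Kahn theorem on Tuza's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider graphs with $m$ edges and density at least $\beta$ from which $(1/2-o(1))m$ edges must be deleted to destroy all triangles. Yuster proved that they contain $(1/4+\Omega(\beta))m$ edge-disjoint triangles. Baron and Kahn proved that the best possible coefficient tends to $1/4$ as $\beta\to0$, with no explicit rate. We show that this coefficient is $1/4+\Theta(\sqrt\beta)$, which improves both results. We also prove that the triangle cover number $\tau$ and its fractional relaxation $\tau^*$ satisfy $\tau\le 2\tau^*-\tau^2/(14n^2)$ in every $n$-vertex graph. This is best possible apart from the constant $14$.

## 1. Introduction

Let $G$ be a graph with $n$ vertices and $m$ edges. Write $\tau=\tau(G)$ for the minimum number of edges meeting all triangles, and $\nu=\nu(G)$ for the maximum number of edge-disjoint triangles. A *fractional cover* is a function $f:E(G)\to\mathbb R_{\ge0}$ whose sum on every triangle is at least $1$. The minimum total weight of a fractional cover is denoted $\tau^*$. We always have $\nu\le\tau^*\le\tau\le m/2$.

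Tuza [12] conjectured that $\tau\le2\nu$. Krivelevich [8] proved that $\tau\le2\tau^*$, and Haxell and Rödl [6] proved that

$$\tau^*-\nu=o(n^2) \tag{1}$$

uniformly over $n$-vertex graphs. So the conjecture holds asymptotically when $\tau=\Omega(n^2)$. This paper determines how close to tight it can be in that range.

### Previous results

For $0<\beta\le1$, call a sequence of graphs with $n\to\infty$ *$\beta$-hard* if $m\ge\beta\binom n2$ and $\tau=(1/2-o(1))m$. Let $p(\beta)$ be the infimum of $\liminf \nu/m$ over all $\beta$-hard sequences. The results above give $p(\beta)\ge1/4$.

* Yuster [13] proved that $p(\beta)\ge 1/4+c\beta$ for an absolute constant $c>0$. (This is the published bound; the arXiv version has $c\beta^2$.) He conjectured that $p(\beta)=1/3$.
* Baron and Kahn [3] disproved this conjecture. Their main theorem says that for every $\alpha>0$ there is a $\beta>0$ with $p(\beta)<(1+\alpha)/4$. They give no explicit $\beta$. It is determined by the order of a base graph, which in their proof comes from the sparse regularity lemma.
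* Liu and Zeng [9] recently proved Tuza's conjecture for large graphs with at least $n^2/4-cn$ edges, for fixed $c<2$. Their treatment of the case $\nu\ge10^{-5}n^2$, run with general parameters, gives $2\tau^*-\tau=\Omega(\tau^3/n^4)$. In particular, their method proves the conjecture for large graphs with $\tau=\Omega(n^2)$.

To my knowledge, these are the best previous bounds on $p(\beta)$ and on $2\tau^*-\tau$ for dense graphs.

### New results

The main theorem determines the order of $p(\beta)-1/4$.

**Theorem 1.** *For every $0<\beta\le1$,*

$$\frac14+\frac{\sqrt\beta}{2000}\ \le\ p(\beta)\ \le\ \frac14+3\sqrt{3\beta}.$$

Thus, for $0<\alpha\le1$, the Baron–Kahn theorem holds with $\beta=\alpha^2/500$ and fails for every $\beta>(500\alpha)^2$.

The lower bound comes from an inequality with no asymptotic terms.

**Theorem 2.** *Let $G$ have $n$ vertices and $m\ge1$ edges, and put $\rho=2m/n^2$. If $\tau\ge(1/2-\rho/1400)m$, then*

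$$2\tau^*-\tau\ \ge\ \frac{\sqrt\rho\,m}{1000}.$$

Without the hypothesis on $\tau$, the answer has a different order, which we also determine.

**Theorem 3.**

*(a) Every $n$-vertex graph satisfies $\displaystyle \tau\le2\tau^*-\frac{\tau^2}{14n^2}$.*

*(b) For every $0<\beta\le1/100$ there is a sequence of graphs with $n\to\infty$ and*

$$m=(\beta+o(1))\frac{n^2}2,\qquad \tau\ge\Big(\frac12-24\beta\Big)m,\qquad \tau^*\le\Big(\frac14+o(1)\Big)m .$$

The graphs in (b) have $2\tau^*-\tau\le(24\beta+o(1))m=O(\tau^2/n^2)$. Hence (a) is sharp up to the constant. They also show that the hypothesis of Theorem 2 is sharp up to the constant: the theorem becomes false if $\rho/1400$ is replaced by $25\rho$.

**Corollary 4.** *For $0<\gamma\le1/800$, let $R(\gamma)$ be the supremum of $\limsup\tau/\nu$ over sequences of graphs with $n\to\infty$ and $\tau\ge\gamma n^2$. Then*

$$2-768\gamma\le R(\gamma)\le2-\gamma/8 .$$

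No attempt has been made to optimize the constants.

The upper bound in Theorem 1 uses the construction of Baron and Kahn with a new analysis. A short spectral inequality (Lemma 5) replaces their main lemma, and so also provides the simpler proof they asked for. For the lower bounds, we round an optimal fractional cover (Section 3). We then find a large cut (Section 4) or a large triangle-free subgraph (Section 5).

## 2. Constructions

### 2.1 A spectral Mantel inequality

For a graph $F$ and a symmetric weight function $W$ on pairs of vertices, write $W(F)=\sum_{uv\in E(F)}W(u,v)$. Let $J$ denote the all-ones matrix. The case $P=J/N$, $\varepsilon=0$ of the next lemma is the "Mantel theorem for crossing triangles" of [3].

**Lemma 5.** *Let $\varepsilon\ge0$. Let $P$ be a symmetric $N\times N$ matrix with nonnegative entries, all row sums equal to $1$, and all eigenvalues at least $-\varepsilon$. Let $X,Y$ be disjoint sets of size $N$, and weight the pairs of $X\cup Y$ by*

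$$W=\begin{pmatrix}P&J/N\\ J/N&P\end{pmatrix}.$$

*If a graph $F$ on $X\cup Y$ has no triangle meeting both $X$ and $Y$, then $W(F)\le(1+\varepsilon)N$.*

*Proof.* Let $C$ be the set of edges of $F$ between $X$ and $Y$. Let $N_C(u)$ and $d(u)$ be the neighbourhood and degree of $u$ in $C$. Define $z_u\in\mathbb R^{X\cup Y}$ by

$$z_u=d(u)^{-1/2}\,\mathbf 1_{N_C(u)},$$

with $z_u=0$ if $d(u)=0$. Put $z_X=\sum_{x\in X}z_x$ and $z_Y=\sum_{y\in Y}z_y$.

For all $x,x'\in X$ we have $\langle z_x,z_{x'}\rangle\le1$. If $xx'\in E(F)$, then $x$ and $x'$ have no common neighbour in $Y$, so $\langle z_x,z_{x'}\rangle=0$. The matrix $P-J/N+\varepsilon I$ is positive semidefinite, as one sees by considering the all-ones vector and its orthogonal complement. Therefore

$$2W(F[X])\le\sum_{x,x'\in X}P(x,x')\big(1-\langle z_x,z_{x'}\rangle\big)\le N-\frac{\|z_X\|^2}{N}+\varepsilon N .$$

The same bound holds for $Y$. The vectors $z_X$ and $z_Y$ have disjoint supports. With $z=z_X+z_Y$ we obtain

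$$W(F)\le(1+\varepsilon)N-\frac{\|z\|^2}{2N}+\frac{|C|}{N}. \tag{2}$$

Define the vector $h$ by $h(u)=\sqrt{d(u)}$. Then $\|h\|^2=2|C|$ and

$$\langle z,h\rangle=\sum_{xy\in C}\left(\sqrt{\frac{d(y)}{d(x)}}+\sqrt{\frac{d(x)}{d(y)}}\right)\ge2|C| .$$

By Cauchy–Schwarz, $\|z\|^2\ge2|C|$. The lemma now follows from (2). ∎

### 2.2 From weights to graphs

The following transference step is standard. It affects only the $o(1)$ terms, not the density.

**Lemma 6.** *Fix $\eta>0$. Form a random graph $G$ on $[n]$ by including each pair $uv$ independently with probability $w(u,v)$. Let $\mu$ be the maximum of $w(F)$ over triangle-free graphs $F$ on $[n]$. With probability $1-o(1)$, every triangle-free subgraph of $G$ has at most $\mu+2\eta n^2$ edges.*

*Proof.* By Szemerédi's regularity lemma [11] and the triangle counting lemma, there is a $k=k(\eta)$ with the following property. Every triangle-free graph on $[n]$, after deletion of at most $\eta n^2$ edges, has a homomorphism to a triangle-free graph on $[k]$. (Delete the edges that lie inside parts, meet the exceptional part, or lie in irregular or sparse pairs. Then map to the reduced graph.)

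Let $\mathcal F$ be the family of pullbacks of triangle-free graphs on $[k]$ under maps $[n]\to[k]$. Its members are triangle-free, and $|\mathcal F|\le2^{k^2}k^n$. Every triangle-free graph on $[n]$ has all but at most $\eta n^2$ of its edges in some member of $\mathcal F$.

For each $F\in\mathcal F$, Hoeffding's inequality gives

$$\Pr\big(|E(G)\cap E(F)|>\mu+\eta n^2\big)\le e^{-4\eta^2n^2}.$$

A union bound over $\mathcal F$ finishes the proof. ∎

Now fix a symmetric $t\times t$ matrix $Q$ with entries in $[0,1]$ and all row sums equal to $r>0$. Suppose its eigenvalues are at least $-\varepsilon r$, where $\varepsilon\ge0$. Fix $0<\theta\le r/t$.

Take disjoint sets $X$ and $Y$, each divided into $t$ *blocks* of size $a$, indexed by $[t]$. Put $N=ta$ and $n=2N$. Define a random graph $G_a(Q,\theta)$ by joining pairs of distinct vertices independently as follows.

* A pair on opposite sides is joined with probability $\theta$. These are the *crossing edges*.
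* A pair on the same side, in blocks $i$ and $j$ (possibly equal), is joined with probability $(\theta t/r)Q_{ij}$.

These probabilities equal $\theta N\cdot W$, where $W$ is as in Lemma 5 with $P=(Q\otimes J_a)/(ra)$. This matrix $P$ has row sums $1$ and eigenvalues at least $-\varepsilon$. So in Lemma 6 we have $\mu\le(1+\varepsilon)\theta N^2$.

The expected number of edges is $2\theta N^2-O(N)$, and the expected number of crossing edges is $\theta N^2$. Let $a\to\infty$. Apply Hoeffding's inequality, and apply Lemma 6 with $\eta\to0$ sufficiently slowly. With probability $1-o(1)$,

$$m=(\theta+o(1))\frac{n^2}{2},\qquad \#\{\text{crossing edges}\}=\Big(\frac12+o(1)\Big)m,\qquad \tau\ge\Big(\frac{1-\varepsilon}2-o(1)\Big)m. \tag{3}$$

### 2.3 The base graph

Alon's triangle-free graphs [1], which are used in [3], would suffice with other constants. We use a variant that I recall from Kopparty [7], and include the proof.

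**Lemma 7.** *For every power of two $q\ge2$ there is a triangle-free, $q(q-1)/2$-regular graph $H_q$ on $q^3$ vertices with all eigenvalues at least $-3q/2$.*

*Proof.* Let $\operatorname{Tr}:\mathbb F_q\to\mathbb F_2$ be the trace. Let $H_q$ be the Cayley graph of $(\mathbb F_q^3,+)$ with connection set

$$S=\{x\cdot(y,y^2,y^3):\ \operatorname{Tr}x=1,\ y\ne0\}.$$

The listed vectors are nonzero and distinct, so $|S|=q(q-1)/2$.

Suppose that three elements of $S$, with parameters $(x_i,y_i)$, sum to zero. The vectors $(y,y^2,y^3)$ for up to three distinct nonzero values of $y$ are linearly independent. So for each $y$, the $x_i$ with $y_i=y$ sum to zero. Hence $x_1+x_2+x_3=0$, which is impossible because this sum has trace $1$. Thus $H_q$ is triangle-free.

The eigenvalues are the character sums over $S$. They are indexed by the polynomials $g(y)=c_1y+c_2y^2+c_3y^3$ over $\mathbb F_q$, and equal

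$$\sum_{y\ne0}\sum_{x\in\mathbb F_q}\frac{1-(-1)^{\operatorname{Tr}x}}2\,(-1)^{\operatorname{Tr}(xg(y))}
=\frac q2\Big(\#\{y\ne0:g(y)=0\}-\#\{y\neq 0:g(y)=1\}\Big).$$

The polynomial $g-1$ is nonzero, so it has at most three roots. ∎

Below, $A$ is the adjacency matrix of $H_q$ and $t=q^3$.

### 2.4 Proof of the upper bound in Theorem 1

If $\beta>1/12$, the bound exceeds $1/3$ and complete graphs suffice. Otherwise let $q\ge2$ be the largest power of two with $3\beta q^2\le1$. Then $1/q<2\sqrt{3\beta}$. Take

$$Q=I+\frac{2}{3q}A,\qquad r=\frac{q+2}3,\qquad \theta=\frac rt>\frac1{3q^2}\ge\beta .$$

By Lemma 7, $Q$ is positive semidefinite. So (3) holds with $\varepsilon=0$, and the graphs $G_a(Q,\theta)$ yield a $\beta$-hard sequence.

Each block is a clique. The number of edges inside blocks is

$$2t\binom a2=\Big(\frac1{2r}+o(1)\Big)m.$$

Give weight $1$ to these edges, weight $1/2$ to the crossing edges, and weight $0$ to all others. A triangle meeting both sides has two crossing edges. A triangle within one side has an edge inside a block, because $H_q$ is triangle-free. So this is a fractional cover, and

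$$\frac\nu m\le\frac{\tau^*}m\le\frac14+\frac1{2r}+o(1).$$

Finally, $1/(2r)<3/(2q)<3\sqrt{3\beta}$. ∎

### 2.5 Proof of Theorem 3(b)

Let $q\ge2$ be the largest power of two with $4\beta q\le1$, so that $1/q<8\beta$. Take $Q=A$, $r=q(q-1)/2$ and $\theta=\beta$. This is allowed because $r/t\ge1/(4q)\ge\beta$. By Lemma 7, (3) holds with

$$\varepsilon=\frac3{q-1}\le\frac6q<48\beta .$$

Hence $\tau\ge(1/2-24\beta)m$ for large $a$. Both sides induce triangle-free graphs, so weight $1/2$ on the crossing edges is a fractional cover. Its total weight is $(1/4+o(1))m$. ∎

## 3. Rounding a fractional cover

From now on write $\Delta=2\tau^*-\tau$. Up to constants, the next lemma is contained in the argument of Liu and Zeng [9, Section 3, Case 1]. We give a short averaging form of that argument.

**Lemma 8.** *Every graph has a partition $E(G)=L\cup M\cup K$ such that:*

1. *every triangle with two edges in $L$ has its third edge in $K$;*
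2. *$|K|\le5\Delta$;*
3. *$|M|+|K|\le\tau+7\Delta$.*

*Proof.* Let $f$ be an optimal fractional cover, and let $s\in[1/3,1/2]$. Delete all edges with $f\ge s$. Among the edges with $1-2s\le f<s$, delete at most half so that the rest form a bipartite graph.

A surviving triangle would have one edge with $f<1-2s$ and two further edges with $f<s$. Its weight would be less than $1$, which is impossible. Hence

$$\tau\le\tfrac12\#\{e:f(e)\ge1-2s\}+\tfrac12\#\{e:f(e)\ge s\}.$$

Averaging over uniform $s\in[1/3,1/2]$ gives $\tau\le\sum_e\big(2f(e)-\psi(f(e))\big)$, where

$$\psi(x)=\begin{cases}x/2,&0\le x\le1/3,\\ 1/2-x,&1/3\le x\le1/2,\\ 2x-1,&x\ge1/2.\end{cases}$$

Thus $\sum_e\psi(f(e))\le\Delta$. Since $\psi\ge0$, we have in particular $\Delta\ge0$.

Let $L=\{f<1/5\}$, $M=\{1/5\le f\le3/5\}$ and $K=\{f>3/5\}$. Property 1 is immediate. Property 2 holds because $\psi(x)>1/5$ for $x>3/5$. For every $x\ge1/5$ we have $1\le2x+6\psi(x)$, so

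$$|M|+|K|\le2\tau^*+6\Delta=\tau+7\Delta .\qquad ∎$$

## 4. The square-root lower bound

Let $G=(V,E)$, and let $m/2+\sigma$ be the size of its largest cut. Then $\tau\le m/2-\sigma$.

Call a family of vectors $a=(a_x)_{x\in V}$ in $\mathbb R^V$ *admissible* if every $a_x$ has nonnegative coordinates and norm at most $1$. For two such families put

$$\Lambda(a,b)=\sum_{(x,y):\,xy\in E}\langle a_x,b_y\rangle ,$$

where the sum is over ordered pairs.

The next lemma is Goemans–Williamson rounding [5], used as in Carlson, Kolla, Li, Mani, Sudakov and Trevisan [4].

**Lemma 9.** *Admissible families $a,b$ satisfy $\Lambda(a,b)\le\Lambda(a,a)+\Lambda(b,b)+2\pi\sigma$.*

*Proof.* The vectors $u_x=(a_x-b_x)/\sqrt2$ have norm at most $1$, since $\langle a_x,b_x\rangle\ge0$. Extend them to unit vectors by giving each vertex one new private coordinate. For $x\ne y$ we have $\langle u_x,u_y\rangle=s_{xy}-t_{xy}$, where

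$$s_{xy}=\tfrac12\big(\langle a_x,a_y\rangle+\langle b_x,b_y\rangle\big)\ge0,\qquad t_{xy}=\tfrac12\big(\langle a_x,b_y\rangle+\langle b_x,a_y\rangle\big)\ge0 .$$

A uniformly random hyperplane through the origin separates $u_x$ from $u_y$ with probability $\frac12-\frac1\pi\arcsin\langle u_x,u_y\rangle$.

We have $\arcsin z\le2z$ on $[0,1]$ and $\arcsin z\le z$ on $[-1,0]$. In either case $\arcsin(s_{xy}-t_{xy})\le2s_{xy}-t_{xy}$. Taking the expected size of the resulting cut gives

$$\pi\sigma\ge\sum_{xy\in E}(t_{xy}-2s_{xy})=\tfrac12\big(\Lambda(a,b)-\Lambda(a,a)-\Lambda(b,b)\big).\qquad ∎$$

**Proposition 10.** *Let $m\ge1$ and $\rho=2m/n^2$. Let $L,K\subseteq E$ be disjoint, and suppose that every triangle with two edges in $L$ has its third edge in $K$. If*

$$|L|\ge0.48m\qquad\text{and}\qquad|K|\le\frac{\sqrt\rho\,m}{200},$$

*then $\sigma\ge\rho m/(400\pi)$.*

*Proof.* We define a weighted count $T$ of the triangles with two edges in $L$. One application of Lemma 9 bounds $T$ from below, and another bounds it from above.

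**Step 1: cleaning.** Put $\kappa=\sqrt\rho/16\le1/16$. Start with $U=V$. As long as some vertex of $U$ has $K$-degree in $G[U]$ at least $\kappa$ times its $L$-degree in $G[U]$, remove it from $U$. In total this removes at most $|K|/\kappa\le0.08m$ edges of $L$.

For the final set $U$, let $L'$ and $K'$ be the sets of edges of $L$ and $K$ inside $U$. Let $d(x)$ and $k(x)$ be the degrees of $x\in U$ in $L'$ and $K'$. Then

$$|L'|\ge\frac{2m}5,\qquad k(x)<\kappa\, d(x)\quad\text{for all }x\in U. \tag{4}$$

In particular $d(x)>0$ on $U$.

**Step 2: the weighted count.** For $xv\in L'$ put

$$\omega(xv)=\max\{d(x),d(v)\}^{-1/2}.$$

Let $b_x(v)=\omega(xv)$ if $xv\in L'$, and $b_x(v)=0$ otherwise. The family $b$ is admissible, because $\omega(xv)^2\le1/d(x)$.

Let $\mathcal T$ be the set of ordered triples $(x,y,v)$ with $xy\in E$ and $xv,yv\in L'$. By hypothesis, $xy\in K'$ for each such triple. Define

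$$T=\Lambda(b,b)=\sum_{(x,y,v)\in\mathcal T}\omega(xv)\,\omega(yv).$$

**Step 3: a lower bound on $T$.** Put $s=\sqrt\rho/10$, and let $c_x=sn^{-1/2}\mathbf 1$ for every $x\in V$. The family $c$ is admissible, and $\Lambda(c,c)=2ms^2=\rho m/50$.

The inequality $1+z^2\ge\frac45(1+z)$ holds for all real $z$. Taking $z^2$ to be the ratio of the smaller of $d(x),d(v)$ to the larger, we get

$$(d(x)+d(v))\,\omega(xv)\ge\tfrac45\big(\sqrt{d(x)}+\sqrt{d(v)}\big)\qquad(xv\in L').$$

Using $\deg_G(x)\ge d(x)$, then this inequality, then convexity and (4), we obtain

$$\begin{aligned}
\Lambda(b,c)&=\frac s{\sqrt n}\sum_{x}\deg_G(x)\sum_v b_x(v)
\ \ge\ \frac s{\sqrt n}\sum_{xv\in L'}(d(x)+d(v))\,\omega(xv)\\
&\ge\frac{4s}{5\sqrt n}\sum_{x\in U}d(x)^{3/2}
\ \ge\ \frac{4s}{5n}\Big(\frac{4m}5\Big)^{3/2}
=\sqrt{\frac{128}{125}}\cdot\frac25\,s\sqrt\rho\,m\ \ge\ \frac{\rho m}{25}.
\end{aligned}$$

Lemma 9 applied to $b$ and $c$ now gives

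$$T\ge\frac{\rho m}{50}-2\pi\sigma. \tag{5}$$

**Step 4: an upper bound on $T$.** Fix a linear order $\prec$ on $U$ along which $d$ is nondecreasing. Define

$$a_y(x)=\begin{cases}4\,d(y)^{-1/2}&\text{if }xy\in K'\text{ and }x\prec y,\\0&\text{otherwise.}\end{cases}$$

For $y\in U$, (4) gives $\|a_y\|^2\le16k(y)/d(y)\le16\kappa\le1$. So $a$ is admissible.

All terms of

$$\Lambda(a,b)=\sum_{(y,v):\,yv\in E}\ \sum_x a_y(x)\,b_v(x)$$

are nonnegative. A triple $(x,y,v)\in\mathcal T$ with $x\prec y$ contributes

$$4\,d(y)^{-1/2}\omega(xv)\ge4\,\omega(yv)\,\omega(xv).$$

By symmetry in $x$ and $y$, the triples with $x\prec y$ account for exactly half of $T$. Hence $\Lambda(a,b)\ge2T$.

If $a_y(x)\neq0$, then $d(y)\ge d(x)$. Summing over all pairs of vertices instead of only adjacent pairs, and using (4), we get

$$\Lambda(a,a)\le\sum_{x\in U}\Big(\sum_ya_y(x)\Big)^2\le16\sum_{x\in U}\frac{k(x)^2}{d(x)}\le32\kappa|K|\le\frac{\rho m}{100}.$$

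Lemma 9 applied to $a$ and $b$ gives $2T\le\rho m/100+T+2\pi\sigma$, that is,

$$T\le\frac{\rho m}{100}+2\pi\sigma. \tag{6}$$

Together, (5) and (6) give $4\pi\sigma\ge\rho m/100$. ∎

**Proof of Theorem 2.** Suppose that $\Delta<\sqrt\rho\,m/1000$, and take the partition from Lemma 8. Then $|K|\le\sqrt\rho\,m/200$. Since $\tau\le m/2$ and $\rho\le1$,

$$|L|\ge m-\tau-7\Delta\ge0.493m .$$

Proposition 10 gives $\sigma\ge\rho m/(400\pi)>\rho m/1400$. Thus $\tau\le m/2-\sigma<(1/2-\rho/1400)m$, contrary to the hypothesis. ∎

**Proof of the lower bound in Theorem 1.** Along a $\beta$-hard sequence we have $\rho\ge\beta-o(1)$ and $\tau=(1/2-o(1))m$. So Theorem 2 applies to all sufficiently late terms, and gives

$$\tau^*\ge\frac\tau2+\frac{\sqrt\rho\,m}{2000}\ge\Big(\frac14+\frac{\sqrt\beta}{2000}-o(1)\Big)m .$$

By (1), $\nu=\tau^*-o(m)$. ∎

## 5. Arbitrary graphs

The next lemma gives a saving of order $|M|^2/n^2$ over the trivial cover $M$. It improves [9, Lemma 2.4], which gives a saving of order $|M|^3/n^4$. Colouring by the neighbourhoods of random vertices is a known device; see Alon [2] and Yuster [13].

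**Lemma 11.** *Let $G'$ be an $n$-vertex graph whose edges are partitioned into $L$ and $M$ so that no triangle has two edges in $L$. For every even $k\ge2$,*

$$\tau(G')\le\Big(1-\frac1k\Big)|M|+\frac{n^2}{ek^2}.$$

*Proof.* Choose vertices $v_1,\dots,v_k$ independently and uniformly at random. Call a vertex $x$ *dominated* if $xv_i\in L$ for some $i$, and in that case colour $x$ with the least such $i$. Give every other vertex an independent uniform colour from $[k]$. Independently, choose a uniformly random perfect matching of the $k$ colours.

Let $F$ consist of the edges of $L$ whose ends have different colours, together with the edges of $M$ whose ends have matched colours. A triangle in $F$ would have three different colours and at least two edges in $M$. One colour would then be matched to two others. So $F$ is triangle-free.

Two dominated vertices of the same colour $i$ are nonadjacent, since otherwise they would form with $v_i$ a triangle having two edges in $L$. So, given $v_1,\dots,v_k$, an edge is monochromatic with probability $0$ if both its ends are dominated, and with probability $1/k$ otherwise.

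It follows that each edge of $M$ lies in $F$ with probability at least

$$\Big(1-\frac1k\Big)\frac1{k-1}=\frac1k .$$

Let $d(x)$ be the $L$-degree of $x$. The expected number of edges of $L$ outside $F$ is at most

$$\frac1k\sum_xd(x)\Big(1-\frac{d(x)}n\Big)^k\le\frac1k\sum_xd(x)\,e^{-kd(x)/n}\le\frac{n^2}{ek^2},$$

where we used $ze^{-z}\le1/e$. The lemma follows by taking the expectation of $|E(G')\setminus F|$. ∎

**Proof of Theorem 3(a).** We may assume $\tau>0$. Take the partition from Lemma 8 and apply Lemma 11 to $G'=G-K$. For even $k\ge2$,

$$\begin{aligned}
\tau\le|K|+\tau(G')&\le\Big(1-\frac1k\Big)(|M|+|K|)+\frac{|K|}k+\frac{n^2}{ek^2}\\
&\le\Big(1-\frac1k\Big)\tau+7\Delta+\frac{n^2}{ek^2}.
\end{aligned}$$

Since $n^2/\tau\ge4$, there is an even integer $k\ge2$ in the interval $[n^2/(2\tau),\,n^2/\tau]$. Put $u=n^2/(k\tau)\in[1,2]$. Then

$$7\Delta\ge\frac\tau k-\frac{n^2}{ek^2}=\Big(u-\frac{u^2}e\Big)\frac{\tau^2}{n^2}\ge\frac{\tau^2}{2n^2}.$$

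The last step holds because $u-u^2/e$ is concave and exceeds $1/2$ at $u=1$ and at $u=2$. ∎

**Proof of Corollary 4.** If $\tau\ge\gamma n^2$, then Theorem 3(a) gives $2\tau^*\ge(1+\gamma/14)\tau$. By (1),

$$R(\gamma)\le\frac2{1+\gamma/14}\le2-\frac\gamma8 .$$

For the lower bound, apply Theorem 3(b) with $\beta=8\gamma\le1/100$. For large $n$ these graphs have $\tau\ge0.26m\ge\gamma n^2$. They also satisfy

$$\frac\tau\nu\ge\frac\tau{\tau^*}\ge2-96\beta-o(1)=2-768\gamma-o(1).\qquad ∎$$
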